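\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remintro}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Dehn surgery numbers from a single instanton moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daemi, Liu and Miller Eismeier showed that the connected sum of $n$ Poincar\'e spheres has Dehn surgery number $n$, as do certain hyperbolic integer homology spheres. We give a short proof which uses no Floer homology. If $n$ Poincar\'e spheres bounded a simply connected $4$-manifold with $b^-<n$, then instantons on it would produce a $1$-manifold with an odd number of ends. We also give hyperbolic examples which need no computer verification.
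\end{abstract}

\tableofcontents

\section{Introduction}
By theorems of Wallace \cite{Wal} and Lickorish \cite{Lic}, any closed connected oriented $3$-manifold $Y$ is integral surgery on some link in $S^3$. Following Auckly \cite{Auc}, write $S(Y)$ for the least number of components of such a link, and $S_D(Y)$ for the least number when rational coefficients are allowed. Thus $S_D(Y)\le S(Y)$.

For integer homology spheres, the best lower bound available was for a long time $2$. It was obtained for reducible manifolds in \cite{GL} and for a hyperbolic manifold in \cite{Auc}, and Floer theory later supplied more examples \cite{HKL,NST}. Auckly's question of whether the surgery number is unbounded on irreducible atoroidal homology spheres \cite[Problem 3.102]{Kir} was recently settled by Daemi, Liu and Miller Eismeier \cite{DLM}. This paper gives a simpler proof of their theorem.

For a link $L\subset S^3$, let $Y(L)$ be the result of $(-1)$-surgery on every component. The Poincar\'e sphere $P$ is oriented as $(-1)$-surgery on the left-handed trefoil. We consider two families of $n$-component links. The first is the family $L_{n,k}$ drawn in \cite[Figure 1]{DLM}. It is made from a split union of $n$ left-handed trefoils and $n$ unknots by banding each trefoil to one unknot. Each unknot encircles the next band, in cyclic order, and one band has $k$ full twists. The second consists of the closures $J_{n,k}$ of the $2n$-strand braids
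\begin{equation}\label{braid}
x^{-1}\big(x^{-6}y^{6}x^{-6}y^{-6}\big)^k,\qquad x=s_1s_3\cdots s_{2n-1},\quad y=s_2s_4\cdots s_{2n-2},
\end{equation}
where the $s_i$ are the standard positive generators.

\begin{thmintro}\label{main}
Each of the following is an integer homology sphere $Y$ with $S(Y)=S_D(Y)=n$:
\begin{enumerate}[label=(\roman*)]
\item $\#^nP$, for $n\ge0$;
\item $Y_{n,k}=Y(L_{n,k})$, for $n\ge1$ and $k\in\mathbb Z$;
\item $Y(J_{n,k})$, for $n,k\ge2$.
\end{enumerate}
The manifolds in (ii) and (iii) are hyperbolic.
\end{thmintro}

Parts (i) and (ii) make up \cite[Theorem 1]{DLM}. All the lower bounds come from the next statement. Unless ends are attached, $4$-manifolds are smooth, compact, connected and oriented.

\begin{thmintro}\label{bound}
If $X$ is a simply connected $4$-manifold whose boundary is the disjoint union of $n\ge1$ copies of $P$, then $b^-(X)\ge n$.
\end{thmintro}

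Let $b(Y)$ be the minimum of $b^-(X)$ over simply connected $X$ with $\partial X=Y$.

\begin{corintro}\label{cor}
Every integer homology sphere satisfies $b(Y)\le S_D(Y)$. Moreover, $b(\#^nP)\ge n$.
\end{corintro}

\begin{proof}
Suppose $Y$ is rational surgery on an $m$-component link. Expand each coefficient as $a_1-1/(a_2-1/\cdots)$ with integers $a_j$, where $a_j\ge2$ for $j\ge2$. Reverse slam-dunks give an integral presentation, in which each component has acquired a chain of unknots with framings $a_2,a_3,\dots$. Its trace is simply connected. The chains span a positive definite subspace of codimension $m$ in second homology, so $b^-\le m$.

If $\partial X=\#^nP$, attach $3$-handles along the connected sum spheres. This changes neither $\pi_1$ nor $b^-$, and Theorem \ref{bound} applies.
\end{proof}

Since $\#^nP$ is surgery on $n$ split trefoils, Theorem \ref{main}(i) follows.

The idea behind Theorem \ref{bound} is as follows. After reversing orientation, a counterexample may be assumed to have $b^+=n-1$. Its instantons of energy $n/120$, with a suitable flat limit on each end, form an $n$-manifold. We join consecutive ends by arcs and impose one holonomy condition along each arc, which leaves a $1$-manifold. Any loss of energy costs at least four dimensions and removes at most two conditions. Consequently the $1$-manifold can degenerate only to the trivial connection. Near that connection it is the zero set of an equivariant map on $\HH^n$, and symmetry alone forces the number of ends to be odd.

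\begin{remintro}
Theorem \ref{bound} also follows from the results of \cite{DLM} on Fr{\o}yshov's invariant $q_3$. The shorter of the two proofs there uses mod $2$ instanton homology, the chain-level operators and relations of \cite{Fro}, Floer's exact triangle, and a connected sum inequality. We use none of these, and no holonomy perturbations. Apart from the foundational facts listed in Section \ref{background}, we need only a Taubes-type gluing statement at the trivial connection, which we prove. The general theorems of \cite{DLM} about $q_3$ are bypassed, not reproved.
\end{remintro}

\begin{remintro}
The hyperbolicity of the particular manifolds in (ii) rests, as it does in \cite{DLM}, on a finite SnapPy computation. We quote its output and have not rerun it. Nothing else depends on it. In particular, (iii) answers Auckly's question without a computer.
\end{remintro}

\subsubsection*{Outline}
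Section \ref{proof} proves Theorems \ref{bound} and \ref{main}, given the local model stated as Proposition \ref{model}. Section \ref{gluing} constructs that model.

\subsubsection*{History}
For $n=1$ our argument is the familiar one going back to Fintushel--Stern \cite{FS} and Furuta \cite{Fur}. Cutting down a moduli space until only the trivial connection contributes to its ends, and then counting modulo $2$ in Taubes' obstruction model \cite{Tau}, is Donaldson's strategy for closed spin manifolds with $b^+\le2$ \cite{Don86}. Our holonomy conditions are a version of the $w_2$ conditions along paths in \cite[Section 2.3]{DLM}, which were inspired by \cite{Fro}. The use of slam-dunks, concordances and crossing changes also follows \cite{DLM}. What is new is the treatment of all $n$ ends in one moduli space, together with the count in Lemma \ref{parity}.

\section{Surgery number bounds from a one-dimensional moduli space}\label{proof}

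Section \ref{background} collects the background. In Section \ref{cutdown} we construct the $1$-manifold, and in Section \ref{count} we count its ends. Section \ref{finish} finishes the proof of Theorem \ref{main}.

\subsection{Instantons and the Poincar\'e sphere}\label{background}
Identify $SU(2)$ with the unit quaternions $Sp(1)$, and its Lie algebra with $\g=\im\HH$. Connections are on the trivial $SU(2)$-bundle and are written as $\g$-valued $1$-forms. An \emph{instanton} is an anti-self-dual (ASD) connection of finite energy. Energy is normalized so that the basic instanton on $S^4$ has energy $1$.

Let $\Gamma\subset Sp(1)$ be the binary icosahedral group, which is perfect and has order $120$. Give $Q=\Gamma\backslash Sp(1)$ the round metric. The left-invariant Maurer--Cartan form $\sigma=e^1\mathbf i+e^2\mathbf j+e^3\mathbf k$ is a flat connection on $Q$ with holonomy $\Gamma$. Orient $Q$ by $e^1e^2e^3$, so that $Q$ is one of $\pm P$. On $\R\times Q$, set
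\[
I=f(t)\sigma,\qquad f(t)=(1+e^{-2t})^{-1}.
\]
Its curvature is $2f(1-f)\big((dt\,e^1-e^2e^3)\mathbf i+\cdots\big)$, so $I$ is an instanton running from the trivial connection $\theta=0$ to $\sigma$. It is the quotient by $\Gamma$ of the basic instanton.

We will prove Theorem \ref{bound} in the following form.

\begin{prop}\label{plus}
If $X$ is simply connected and $\partial X$ consists of $n\ge1$ copies of $Q$, then $b^+(X)\ge n$.
\end{prop}

Since $P$ bounds the negative definite trace of its surgery description, the case $n=1$ shows that $Q=-P$. Theorem \ref{bound} then follows by reversing orientation.

For such an $X$, form $X^+$ by attaching ends $E_1,\dots,E_n$ isometric to $[0,\infty)\times Q$. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{flat} \emph{Flat connections} \cite{FS}. Up to gauge, $Q$ has three flat connections $\theta,\sigma,\sigma'$, all nondegenerate. The last two are irreducible, and their mod $8$ gradings differ by $4$. So an instanton on $\R\times Q$ with irreducible limits has index divisible by $4$. Here the \emph{index} is the formal dimension of the moduli space.

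\item\label{decay} \emph{Decay} \cite[Chapter 4]{Don02}. The following holds for all small $\delta>0$. An ASD connection of sufficiently small energy on $[t_0-1,t_1+1]\times Q$ has a temporal gauge on $[t_0,t_1]\times Q$ in which it equals $\alpha+a$, with $\alpha\in\{\theta,\sigma,\sigma'\}$ and
\[
|\nabla^la|\le C_l\big(e^{-2\delta(t-t_0)}+e^{-2\delta(t_1-t)}\big).
\]
The constants do not depend on $t_0$ or $t_1$, and $t_1=\infty$ is allowed.

\item\label{index} \emph{Index and transversality} (\cite[Chapter 3]{Don02}, \cite[Chapters 8--9]{MMR}; see also \cite[Section 2.4]{HK}). The trivial connection on $X^+$ has index $-3-3b^+(X)$. Indices add under concatenation, with an extra $3$ for each concatenation along $\theta$. With fixed limits, each unit of energy adds $8$ to the index. For a generic metric on $X$, every irreducible nonflat instanton on $X^+$ is regular.

\item\label{compact} \emph{Compactness} (\cite[Chapter 5]{Don02}, \cite[Theorem 6.3.3]{MMR}). A sequence of instantons on $X^+$ with fixed limits and energy has a subsequence converging to the following data: an instanton $A_\infty$ on $X^+$; on each end, a possibly empty chain of nonflat instantons on $\R\times Q$, leading from the limit of $A_\infty$ to the original limit; and finitely many bubbles on $X^+$ or on cylinders. Total energy is preserved. Convergence is modulo gauge and is smooth on compact sets away from the bubbles. By \ref{decay}, it also holds in exponentially weighted norms far out on any end through which no energy escapes.
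\end{enumerate}

We also use the Weitzenb\"ock formula on self-dual forms \cite{DK}. It says that $2d_A^+(d_A^+)^*-\nabla_A^*\nabla_A$ is an algebraic operator built from $F_A^+$, the self-dual Weyl curvature and the scalar curvature. Wherever $A$ is ASD and the metric is that of $\R\times Q$, it reads
\begin{equation}\label{weitz}
2d_A^+(d_A^+)^*=\nabla_A^*\nabla_A+2.
\end{equation}

\begin{lemma}\label{cylinder}
A nonflat instanton on $\R\times Q$ has index at least $1$ and energy at least $1/120$. If its energy is $1/120$, it is gauge equivalent to a translate of $I$. Moreover, $\ind I=1$.
\end{lemma}

\begin{proof}
The pullback to $\R\times S^3$ extends to a nonflat instanton on $S^4$, which is irreducible and has integer energy. If that energy is $1$, the instanton is determined by its center and scale \cite[Section 3.4]{DK}, and $\Gamma$-invariance puts the center at the origin. Two descents to $\R\times Q$ differ by a homomorphism $\Gamma\to\{\pm1\}$, which must be trivial. This proves the claims about energy.

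By \eqref{weitz}, instantons on the cylinder are regular. Translation acts nontrivially on a nonflat one, so its index is positive. The moduli space containing $I$ consists of its translates.
\end{proof}

\subsection{Cutting down by holonomy}\label{cutdown}
Suppose that Proposition \ref{plus} fails for $X$. Taking connected sums with $\mathbb{CP}^2$, we may assume that
\[
b^+(X)=n-1.
\]
Fix a generic metric. Since $\pi_1(X)=1$, the only flat connection is trivial, so all irreducible instantons are regular. Let $M$ be the moduli space of instantons on $X^+$ with energy $n/120$ and limit $\sigma$ on every end. This is the topological type obtained by attaching a copy of $I$ to each end of the trivial connection. Hence
\[
\dim M=-3-3(n-1)+4n=n.
\]

Choose disjoint embedded lines $\gamma_1,\dots,\gamma_{n-1}$ in $X^+$, with $\gamma_j$ coming in along a ray $[0,\infty)\times\{\mathrm{pt}\}$ of $E_j$, crossing $X$, and going out along such a ray of $E_{j+1}$. If $A$ has limit $\sigma$ on an end, then it converges exponentially to $\sigma$ in some trivialization of that end. As $\sigma$ is irreducible, this trivialization is unique at infinity up to sign. So if $A$ has limit $\sigma$ on both $E_j$ and $E_{j+1}$, parallel transport along $\gamma_j$ defines $h_j(A)\in Sp(1)/\{\pm1\}$. Given $c_1,\dots,c_{n-1}\in Sp(1)$, consider the conditions
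\begin{equation}\label{conditions}
h_j(A)\text{ is defined and }\re\big(c_jh_j(A)\big)=0,\qquad j=1,\dots,n-1.
\end{equation}
Each asks that $h_j(A)$ lie in a translate of $\mathbb{RP}^2\subset\mathbb{RP}^3$. By Sard's theorem, we may choose the $c_j$ so that every subset of these conditions is transverse on each of the countably many moduli spaces of irreducible instantons. In particular,
\[
N=\{[A]\in M: A\text{ satisfies all the conditions \eqref{conditions}}\}
\]
is a $1$-manifold without boundary.

\begin{lemma}\label{empty}
Let $m\ge1$. An irreducible instanton on $X^+$ of index at most $n-4m$ fails more than $2m$ of the conditions \eqref{conditions}.
\end{lemma}

\begin{proof}
Otherwise it lies in a manifold of dimension at most $(n-4m)-(n-1-2m)=1-2m<0$.
\end{proof}

\begin{lemma}\label{ends}
A sequence in $N$ which leaves every compact set has a subsequence converging, without bubbles, to the trivial connection on $X^+$ together with one copy of $I$ on each end.
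\end{lemma}

\begin{proof}
Pass to a limit as in \ref{compact}. Let $m\ge1$ be the number of bubble points in $X^+$ plus the number of ends through which energy escapes.

Each of these lowers the index by at least $4$. Indeed, a bubble lowers it by at least $8$, and every member of a chain lowers it by a positive amount. The last member of a chain ends at $\sigma$. If it starts at $\theta$, it accounts for at least $1+3$. Otherwise its index is a positive multiple of $4$, by \ref{flat}. Thus $\ind A_\infty\le n-4m$.

The $j$th condition passes to $A_\infty$ unless a bubble lies on $\gamma_j$ or energy escapes through $E_j$ or $E_{j+1}$. So $A_\infty$ fails at most $2m$ conditions, and it is reducible by Lemma \ref{empty}. All its limits are therefore $\theta$, and each of the $n$ chains is nonempty. By Lemma \ref{cylinder}, these chains use up all of the energy $n/120$, and each is a single copy of $I$. Hence there are no bubbles, and $A_\infty$ is flat and so trivial.
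\end{proof}

\subsection{Counting the ends}\label{count}
A copy of $I$ on $E_i$ has a position $T_i$ and a gluing parameter $u_i\in Sp(1)/\{\pm1\}$. We combine them into a quaternion $q_i=e^{-T_i}u_i$, defined up to sign. The stabilizer of the trivial connection rotates all the $q_i$ at once. Accordingly, let $G=Sp(1)\times\{\pm1\}^n$ act on $\HH^n$ and on $V=\g^{n-1}\oplus\R^{n-1}$ by
\[
(g,\varepsilon)\cdot(q_i)=(\varepsilon_igq_i),\qquad
(g,\varepsilon)\cdot(v_j,r_j)=(gv_jg^{-1},\ \varepsilon_j\varepsilon_{j+1}r_j).
\]
For a subset $U\subset\HH^n$, let $U^*$ be the set of its points with all $q_i\ne0$.

\begin{prop}\label{model}
There are a ball $U\subset\HH^n$ centered at $0$ and a continuous $G$-equivariant map $\Phi:U\to V$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item All zeros of $\Phi$ other than $0$ lie in $U^*$, where $\Phi$ is smooth and transverse to zero.
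\item There is an open embedding $\gl:(\Phi^{-1}(0)\setminus\{0\})/G\to N$. A sequence in $N$ leaves every compact set if and only if it is eventually of the form $\gl(q_\nu)$ with $q_\nu\to0$.
\end{enumerate}
\end{prop}

The first component of $\Phi$ is the usual obstruction map to $H^+(X)\otimes\g$, and the second records the conditions \eqref{conditions}. The proof is in Section \ref{gluing}. No formula for $\Phi$ is needed, thanks to the following lemma of Borsuk--Ulam type.

\begin{lemma}\label{parity}
Let $\Sigma\subset\HH^n$ be a sphere centered at $0$, and let $\Phi:\Sigma\to V$ be continuous and equivariant. Suppose that all its zeros lie in $\Sigma^*$, where it is smooth and transverse to zero. Then $\Phi^{-1}(0)$ consists of an odd number of $G$-orbits.
\end{lemma}

\begin{proof}
The element $(-1,-1,\dots,-1)$ of $G$ acts trivially, and the quotient group acts freely on $\Sigma^*$. Note that $\dim\Sigma^*/G=4n-4=\dim V$. First consider the example
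\[
\Phi_0(q)=\big(q_j\mathbf i\bar q_j-q_{j+1}\mathbf i\bar q_{j+1},\ \re(\bar q_{j+1}q_j)\big)_{j=1}^{n-1}.
\]
The first entry vanishes exactly when $q_{j+1}=q_je^{\mathbf i\vartheta}$ for some $\vartheta$, and the second is then $|q_j|^2\cos\vartheta$. So the zeros are given by $q_{j+1}=\pm q_j\mathbf i$, and they form one orbit in $\Sigma^*$. At a zero, the $j$th pair of entries has invertible derivative with respect to $q_{j+1}$. Since $\Phi_0$ is homogeneous, its restriction to $\Sigma$ is transverse to zero.

Now we compare $\Phi$ with $\Phi_0$. By an equivariant approximation away from its zeros, we may assume that $\Phi$ is smooth. For parameters $w_{ij}\in\g$ and $d_j\in\HH$, define an equivariant homotopy
\[
\Phi_\tau(q)=(1-\tau)\Phi_0(q)+\tau\Phi(q)+\tau(1-\tau)\Big(\sum_iq_iw_{ij}\bar q_i,\ \re(d_j\bar q_{j+1}q_j)\Big)_{j=1}^{n-1}.
\]
Consider the stratum of $(0,1)\times\Sigma$ on which a given set of $m$ coordinates vanish and the others do not. Discard the real components with $\bar q_{j+1}q_j=0$; there are at most $2m$ of them. Varying the parameters moves the remaining components in every direction. So for generic parameters, on every stratum, the remaining components cut out a manifold of dimension at most
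\[
4(n-m)-3(n-1)-(n-1-2m)=4-2m.
\]
The $3$-dimensional group $Sp(1)$ acts freely on this manifold, so it is empty if $m\ge1$. The zero set of the homotopy is therefore a compact $4$-manifold in $[0,1]\times\Sigma^*$. Its quotient by $G$ is a compact $1$-manifold whose boundary consists of one point together with $\Phi^{-1}(0)/G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plus}]
Take $\Phi$ from Proposition \ref{model}, and let $r>0$ be a small regular value of $|q|$ on $\Phi^{-1}(0)\setminus\{0\}$. Remove from $N$ the points $\gl(q)$ with $|q|<r$. What remains is a compact $1$-manifold with boundary $(\Phi^{-1}(0)\cap\{|q|=r\})/G$. By Lemma \ref{parity} this boundary has an odd number of points, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{finish}
Part (i) was proved in the introduction. We transfer the lower bound to the other manifolds by two standard cobordisms.

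\begin{lemma}\label{moves}
Let $L$ have vanishing linking numbers. Suppose that $L'$ is concordant to $L$, or is obtained from $L$ by changing a negative crossing of a component with itself. Then $b(Y(L'))\le b(Y(L))$.
\end{lemma}

\begin{proof}
Let $X$ be simply connected with boundary $Y(L)$. Surgery along a concordance gives a homology cobordism $W$ from $Y(L)$ to $Y(L')$. The meridians of $L$ normally generate the fundamental group of the exterior of the concordance, and hence that of $W$. So $X\cup W$ is simply connected, and it has the same intersection form as $X$.

A negative self-crossing is changed by blowing down a $(+1)$-framed crossing circle which has linking number zero with every component. Attaching the corresponding $2$-handle to $X$ preserves simple connectivity and adds $\langle1\rangle$ to the intersection form.
\end{proof}

Let $L_0$ be the split union of $n$ left-handed trefoils. The bands defining $L_{n,k}$, together with discs bounded by the $n$ unknots, give a concordance between $L_{n,k}$ and $L_0$.

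In \eqref{braid}, the braids $x^6$ and $y^6$ are pure. So $J_{n,k}$ has $n$ components, and all crossings in the powers of $x$ are negative self-crossings. By changing some of them, we can replace the initial $x^{-7}$ by $x^{-3}$ and every later $x^{-6}$ by $1$. The powers of $y$ then cancel, leaving $x^{-3}$, whose closure is $L_0$.

Thus for $L=L_{n,k}$ or $J_{n,k}$ the linking numbers vanish, and $Y(L)$ is an integer homology sphere. Corollary \ref{cor} and Lemma \ref{moves} give
\[
n\le b(\#^nP)\le b(Y(L))\le S_D(Y(L))\le S(Y(L))\le n.
\]
It remains to check hyperbolicity.

\medskip\noindent\emph{The links $J_{n,k}$.}
We use a theorem of Futer and Purcell \cite[Theorem 1.7]{FP}, combined with geometrization. Suppose that a link has a prime, twist-reduced diagram with at least $6$ crossings in each twist region, and that each component passes through at least $7$ twist regions. Then every nontrivial filling of all its components is hyperbolic.

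Consider the closed braid diagram of \eqref{braid}. Call the annulus between the $i$th and $(i+1)$st strand positions the $i$th column. The regions of the diagram are the inner disc, the outer disc, and the gaps between consecutive crossings of a column. Each column contains $2k\ge4$ syllables $s_i^{\pm6}$ or $s_i^{-7}$, and the syllables of adjacent columns alternate. Hence two regions share at most one edge, so the diagram is prime. If two crossings have the same pair of opposite regions, these must be the regions to their left and right, and by alternation the crossings lie in one syllable. So the diagram is twist-reduced, and its twist regions are the syllables. Each component passes through at least $4k\ge8$ of them, so the theorem applies.

\medskip\noindent\emph{The links $L_{n,k}$.}
This step is unchanged from \cite[Section 2.4]{DLM}. Let $Z$ be the complement in $Y(L_{1,0})$ of the unknot encircling the band shown in \cite[Figure 2]{DLM}, with meridian $\mu$ and longitude $\lambda$. Then $Y_{n,k}$ is a filling of the $n$-fold cyclic cover of $Z$, along a curve which projects to $-n\mu+k\lambda$. The verified SnapPy computation printed there has the following output. The manifold $Z$ is hyperbolic. On its maximal cusp, every slope other than $\lambda$, $\mu$ and $\mu\pm\lambda$ is longer than $6$. The last three are longer than $5.5$ and have hyperbolic fillings.

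Lift this cusp to the cover. The filling curve is longer than $6$ unless $n=1$ and $|k|\le1$, and these are the three fillings just mentioned. In all other cases $Y_{n,k}$ is hyperbolic, because filling along a slope longer than $6$ gives a hyperbolic manifold, by \cite{Ago,Lac} and geometrization. \qed

\section{Obstructed gluing at the trivial connection}\label{gluing}

In this section we prove Proposition \ref{model}. The method is that of \cite{Tau}, \cite{Don86} and \cite[Chapter 7]{DK}. Those references treat closed manifolds, so we give the argument for $X^+$ in full. Section \ref{construct} constructs $\Phi$, and Section \ref{identify} identifies its zeros.

\subsection{The glued family}\label{construct}
For small $q\in\HH^n$, write $q_i=e^{-T_i}u_i$ with $|u_i|=1$, taking $T_i=\infty$ if $q_i=0$. Fix a cutoff function $\chi(t)$ equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Set
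\[
A_q=0\ \text{ on }X,\qquad A_q=\chi(t)f(t-T_i)\,u_i\sigma u_i^{-1}\ \text{ on }E_i.
\]
This family is uniformly bounded with all derivatives, and it is continuous in $q$ on compact subsets of $X^+$. The form $F^+(A_q)$ is supported in $\{1\le t\le2\}$ and is $O(|q|^2)$.

Let $\rho_q$ be the distance to the union of $X$ and the slices $\{T_i\}\times Q\subset E_i$ with $q_i\neq0$. Write $\|\cdot\|_q$ for the $L^2_3$ norm on $1$-forms and the $L^2_2$ norm on self-dual forms, both with weight $e^{\delta\rho_q}$. Here $0<\delta<1$ is small and fixed. Each of these norms is equivalent to $\|\cdot\|_0$, and $\|\cdot\|_q\le\|\cdot\|_0$. Below, constants are independent of $q$. Since $\int_0^\infty e^{-\delta\rho_q}dt\le3/\delta$ on each end, any fixed path $\gamma$ which meets the ends in rays satisfies
\begin{equation}\label{L1}
\int_\gamma|a|\le C\|a\|_q.
\end{equation}

We will solve the ASD equation modulo an obstruction space, while fixing the gluing parameters. Choose a point $x_0\in X$, a coordinate ball about it, and a bump function $\zeta\ge0$ supported in the ball. The $L^2$ harmonic self-dual forms on $X^+$ have dimension $b^+(X)$ \cite[Proposition 4.9]{APS}; let $\omega_1,\dots,\omega_{n-1}$ be a basis. For $v\in\g^{n-1}$, put
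\[
\Omega_A(v)=\sum_j\zeta\omega_j\otimes v_j^A,
\]
where $v_j^A$ is obtained from $v_j$ by radial $A$-parallel transport from $x_0$. Choose paths $\ell_i$ which come in along a ray of $E_i$ and then run in $X$ to $x_0$, and let $\hol_i$ denote parallel transport along $\ell_i$. Note that $A_q$ pulls back to zero on every $\ell_i$ and $\gamma_j$. Finally, set
\[
e_i(T,A)=\int_{E_i}f(t-T)|F_A|^2-\int_{\R\times Q}f(t)|F_I|^2.
\]
Writing $A=A_q+a$, define
\[
\cF_q(a,v)=\Big(F_A^+-\Omega_A(v),\ \big(\im\hol_i(a)\big)_{1\le i\le n},\ \big(e_i(T_i,A)\big)_{q_i\ne0}\Big).
\]
By Sobolev multiplication and \eqref{L1}, this map is smooth, and its first two derivatives are uniformly bounded on the unit ball of $\|\cdot\|_q$. Also $\|\cF_q(0)\|_q\to0$ as $q\to0$. Let $D_q$ be the derivative of $\cF_q$ at $0$.

\begin{lemma}\label{linear}
For small $q$ there are uniformly bounded operators $K_q$ such that $D_qK_q$ has a uniformly bounded inverse.
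\end{lemma}

\begin{proof}
Let $\Delta_q=d^+_{A_q}(d^+_{A_q})^*+\Omega_0\Omega_0^*$, with unweighted adjoints. We claim that $\Delta_q\ge c>0$ on $L^2$ for small $q$. If not, there are $q_\nu\to0$ and forms $\psi_\nu$ of unit $L^2$ norm with $\langle\Delta_{q_\nu}\psi_\nu,\psi_\nu\rangle\to0$. Formula \eqref{weitz} holds for $t\ge2$. So the $\psi_\nu$ are bounded in $L^2_1$, and their $L^2$ norms on $X\cup\{t\le2\}$ are bounded below. A subsequence converges weakly to a nonzero $L^2$ harmonic self-dual form $\psi$ with $\Omega_0^*\psi=0$. Then $\int\zeta|\psi|^2=0$, contradicting unique continuation.

By elliptic estimates, $\Delta_q:L^2_4\to L^2_2$ is uniformly invertible. For any small $p\in\HH^n$, conjugation by a smoothing of $e^{\delta\rho_p}$ changes $\Delta_q$ by $O(\delta)$. So for small $\delta$, the inverse is uniformly bounded for all these weights too.

Let $\beta_i$ be a function supported in $E_i$ which equals $1$ for $t\ge1$. With $\psi=\Delta_q^{-1}\phi$, define
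\[
K_q(\phi,\xi,r)=\Big((d^+_{A_q})^*\psi+\sum_i\xi_i\,d\beta_i+\sum_{q_i\ne0}r_i\,\partial_{T_i}A_q,\ -\Omega_0^*\psi\Big).
\]
This is uniformly bounded, because $\partial_{T_i}A_q$ and its derivatives are $O(e^{-2|t-T_i|})$. Since $A_q$ vanishes on the support of $d\beta_i$, we find that as $q\to0$,
\[
D_qK_q=\begin{bmatrix}1&0&0\\ *&\pm1&0\\ *&0&\kappa\end{bmatrix}+o(1),\qquad\kappa=\int_{\R\times Q}f'|F_I|^2>0,
\]
where the starred entries are uniformly bounded.
\end{proof}

The contraction mapping principle now provides $\epsilon>0$ such that the following holds for all $q$ in a small ball $U$. For each $y\in\ker D_q$ with $\|y\|_q<\epsilon$, there is a unique $z$ with
\begin{equation}\label{solve}
\cF_q(y+K_qz)=0,\qquad\|z\|_q<\epsilon.
\end{equation}
This solution is continuous in $y$, and the derivative of $\cF_q$ is surjective at $y+K_qz$. The solution $z(q)$ for $y=0$ satisfies
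\begin{equation}\label{stable}
\|z-z(q)\|_q\le C\|\cF_q(K_qz)\|_q\qquad\text{whenever }\|z\|_q<\epsilon.
\end{equation}
Write $K_qz(q)=(a(q),v(q))$ and $A(q)=A_q+a(q)$. Let $p_j(q)\in Sp(1)$ be the parallel transport of $a(q)$ along $\gamma_j$, and define
\[
\Phi(q)=\Big(v(q),\ \big(\re(c_j\,\bar q_{j+1}\,p_j(q)\,q_j)\big)_{j=1}^{n-1}\Big).
\]
The construction of $a(q)$ and $v(q)$ ignores the signs of the $q_i$ and commutes with constant gauge transformations. Hence $\Phi$ is $G$-equivariant. If $q_j$ and $q_{j+1}$ are nonzero, then
\begin{equation}\label{hj}
h_j(A(q))=\pm\,\bar u_{j+1}\,p_j(q)\,u_j.
\end{equation}

To see that $\Phi$ is continuous, fix $q$ and let $q'\to q$. Take $z=z(q)$, extended by $r_i=0$ wherever $q_i=0$. By dominated convergence, $\Delta_{q'}\to\Delta_q$ strongly for the weight $e^{\delta\rho_0}$. The inverses are uniformly bounded, so they also converge strongly, and $\|K_{q'}z-K_qz\|_0\to0$. Dominated convergence then gives $\|z\|_{q'}\to\|z\|_q$ and $\|\cF_{q'}(K_{q'}z)\|_{q'}\to0$. This includes any component $e_i$ with $q_i=0$, because $f(t-T_i')\to0$ pointwise and only the copy of $I$ contributes in the limit. Applying \eqref{stable} at $q'$, we obtain $v(q')\to v(q)$ and $\|a(q')-a(q)\|_{q'}\to0$. Continuity of $\Phi$ follows from \eqref{L1}.

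\subsection{Proof of Proposition \ref{model}}\label{identify}

\noindent\emph{Zeros with a vanishing coordinate.}
Suppose that $\Phi(q)=0$ and that exactly $m$ coordinates of $q$ vanish, where $0<m<n$. Then $A(q)$ is an instanton of index $n-4m$. It has limit $\sigma$ on some end, so it is irreducible. By \eqref{hj} it fails at most $2m$ conditions, contradicting Lemma \ref{empty}. So all nonzero zeros of $\Phi$ lie in $U^*$.

\medskip\noindent\emph{The embedding.}
Let $\cE$ be the space of solutions $(A,v)$ of $F_A^+=\Omega_A(v)$ with the limits and topological type of $M$, modulo gauge transformations trivial at $x_0$. The term $\Omega_A(v)$ has compact derivative, so this is a Fredholm problem of index $n+3+3(n-1)=4n$. The quotient of $\{v=0\}\subset\cE$ by $Sp(1)$ is $M$.

We have $\partial_Te_i<0$ at any zero of $e_i$. So on an open subset of $\cE$, the equations $e_i(T,A)=0$ have unique solutions $T_i(A)$, which are smooth in $A$. Let $u_i(A)\in Sp(1)/\{\pm1\}$ be the parallel transport along $\ell_i$, starting from the trivialization at infinity used in Section \ref{cutdown}. These define a smooth map
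\[
\pi=\big(e^{-T_i(A)}u_i(A)\big)_{i=1}^n
\]
from this open set to $(\HH^n)^*/\{\pm1\}^n$. For $q\in U^*$ and small $(a,v)$, the equation $\cF_q(a,v)=0$ says exactly that $[A_q+a,v]\in\pi^{-1}[q]$.

At each solution of \eqref{solve}, surjectivity of the derivative shows that $\cE$ is a $4n$-manifold and that $\pi$ is a submersion, hence a local diffeomorphism. So these solutions represent isolated points of $\pi^{-1}[q]$. They are parametrized by a connected set of $y$, so they all represent the same point. By Lemma \ref{linear}, the decomposition $(a,v)=y+K_qz$ is uniformly bounded. Therefore there is $\epsilon'>0$ such that, for all $q\in U^*$,
\begin{equation}\label{unique}
\cF_q(a,0)=0\ \text{ and }\ \|a\|_q<\epsilon'\quad\Longrightarrow\quad[A_q+a,0]=[A(q),v(q)].
\end{equation}

The map $[q]\mapsto[A(q),v(q)]$ is a continuous section of $\pi$ through points where $\pi$ is a local diffeomorphism. So it is a smooth open embedding $U^*/\{\pm1\}^n\to\cE$, and it is $Sp(1)$-equivariant. In particular, by \eqref{hj}, $\Phi$ is smooth on $U^*$. The function $v$ on $\cE$ is transverse to zero because the instantons in $M$ are regular, and the conditions \eqref{conditions} are transverse on $M$. This proves (i). Restricting to $\Phi^{-1}(0)$ and dividing by $Sp(1)$ gives the open embedding $\gl$.

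\medskip\noindent\emph{The ends.}
If $q_\nu\to0$, then $A(q_\nu)\to0$ on compact sets, so $\gl(q_\nu)$ leaves every compact subset of $N$. For the converse, it suffices to treat a sequence $A_\nu$ converging as in Lemma \ref{ends}, and we may pass to further subsequences. For large $\nu$ the numbers $T_i=T_i(A_\nu)$ are defined. They tend to infinity, and the translates of $A_\nu|_{E_i}$ by $T_i$ converge to $I$.

Fix a large $R$. Cover $X^+$ by $X\cup\{t\le R+1\}$ and, on each end, the parts lying over
\[
[R,\,T_i-R],\qquad[T_i-R-1,\,T_i+R+1],\qquad[T_i+R,\,\infty).
\]
Call these the neck, the core and the tail. On the first piece and on the cores, use gauges in which $A_\nu$ converges to $0$ and to $I$. On the necks and tails use the gauges of \ref{decay}, in which $\alpha$ is $\theta$ and $\sigma$ respectively.

On a tail, the limit in this gauge is temporal, is gauge equivalent to $I$, and tends to $\sigma$. A gauge transformation between temporal connections is independent of $t$. Here it must fix $\sigma$, so it is constant. The same reasoning applies with $\theta$ at both ends of each neck. Thus all transition functions converge smoothly to constants. We absorb these constants into the local gauges and patch with cutoff functions.

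This gives $A_\nu=A_{q_\nu}+a_\nu$, where $|q_{\nu,i}|=e^{-T_i(A_\nu)}$. The form $a_\nu$ and its derivatives tend to zero uniformly wherever $\rho_{q_\nu}$ is bounded, and by \ref{decay} they are $O(e^{-2\delta\rho_{q_\nu}})$ everywhere. Hence $\|a_\nu\|_{q_\nu}\to0$, and $\hol_i(a_\nu)\to1$ by \eqref{L1}.

Finally, we arrange that $\hol_i(a_\nu)=1$ by a gauge transformation which tends to $1$, is trivial on $X$, and is constant on each $E_i\cap\{t\ge1\}$. This rotates the $q_{\nu,i}$ and preserves the estimate. Now $\cF_{q_\nu}(a_\nu,0)=0$. By \eqref{unique} and \eqref{hj}, for large $\nu$ we have $\Phi(q_\nu)=0$ and $[A_\nu]=\gl(q_\nu)$. This proves (ii). \qed

\end{document}
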